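# Skein exact triangles for arbitrary triples of rational tangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eftekhary asked which triples of oriented rational tangles give exact triangles in knot Floer homology, and constructed such triangles for a family of twist tangles. We answer his question completely. Every triple gives a bigraded exact triangle with twisted coefficients, and the twisting disappears for knots. An untwisted triangle holds for all links exactly when each of three associated determinants is at most twice the product of the other two. We also construct untwisted triangles induced by holomorphic triangle maps for all triples satisfying a Markov-type equation.

## 1. Introduction

Let $B\subset S^3$ be a ball with marked points $\mathbf p=\{p_1,p_2\}$ and $\mathbf q=\{q_1,q_2\}$ on its boundary. Let $R_0,R_1,R_2\subset B$ be pairwise distinct rational tangles whose strands run from $\mathbf p$ to $\mathbf q$. A *skein triple* of this type consists of oriented links $K_0,K_1,K_2$ which agree outside $B$, satisfy $K_i\cap B=R_i$, and carry the same alternating basepoints $\mathbf w\supset\mathbf p$ and $\mathbf z\supset\mathbf q$.

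Write $\widehat{HFK}(K_i)$ for the homology over $\mathbb F=\mathbb F_2$ with all basepoints blocked. We use the bigrading $(M,A)=(M_{\mathbf w},\frac12(M_{\mathbf w}-M_{\mathbf z}))$. Each Maslov grading is normalized so that the homology obtained by forgetting the other basepoints has top degree $0$. Put $\delta=M-A$. Gradings of auxiliary spaces may be half-integers.

**Question** (Eftekhary [Ef, Question 1.1]). Are there bigraded vector spaces $V_0,V_1,V_2$ such that every skein triple of type $(R_0,R_1,R_2)$ has an exact triangle

$$\widehat{HFK}(K_0)\otimes V_0\to\widehat{HFK}(K_1)\otimes V_1\to\widehat{HFK}(K_2)\otimes V_2\to\widehat{HFK}(K_0)\otimes V_0 \tag{1}$$

with maps of degrees $(0,0)$, $(0,0)$, $(-1,0)$?

To exclude trivial answers, we require the $V_i$ to be finite-dimensional and not all zero.

For $\{i,j,l\}=\{0,1,2\}$, let $L_i=\overline{R_j}\cup R_l$, a two-bridge link. Let $P_i(t)$ be its symmetrized Alexander polynomial with each coefficient replaced by its absolute value. Put $d_i=P_i(1)=\det L_i$.

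### Previous results

- The oriented skein triangle of Ozsváth and Szabó [OS1] has determinants $(1,1,2)$. Manolescu [Ma] proved an unoriented analogue.
- Zibrowius [Zi] obtained a triangle for the tangles with $-n$, $0$ and $n$ half-twists, with determinants $(n,n,2n)$.
- Eftekhary [Ef] proved (1) when $R_0$ is trivial, $R_1$ is a half-twist, and $R_2$ satisfies a technical condition, which he verified for $2n+1$ half-twists. His spaces have dimensions $(d,d+1,1)$. By Theorem B below, this forces the determinants to be $(d,d+1,1)$.
- Eftekhary and Souri [ES] later computed the local holomorphic triangle product for arbitrary triples.
- For closed three-manifolds, Nahm [Na] used local systems to construct surgery triangles for the slopes $0,p/q,\infty$.

To my knowledge, the Question has remained open in general.

### New results

Call the triple *positive* if its slopes are in increasing cyclic order, with the orientation convention of §2. Every triple becomes positive after possibly exchanging two tangles.

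Fix an uncountable algebraically closed field $k$ of characteristic $2$. Let $\underline{HFK}(K_i)$ be link Floer homology over $k$, twisted by a transcendental weight along an arc in $B$ joining the two strands. The definition is in §3.

**Theorem A.** *Let $(R_0,R_1,R_2)$ be any positive triple. There are spaces $V_i$, each supported in one $\delta$-grading and with Alexander Poincaré polynomial $P_i$, such that every skein triple has an exact triangle*

$$\underline{HFK}(K_0)\otimes V_0\to\underline{HFK}(K_1)\otimes V_1\to\underline{HFK}(K_2)\otimes V_2\to\underline{HFK}(K_0)\otimes V_0$$

*with maps of degrees $(0,0),(0,0),(-1,0)$. The maps count holomorphic triangles against classes that depend only on $(R_0,R_1,R_2)$.*

*If the $K_i$ are knots, or more generally if both strands of each $R_i$ lie on one component of $K_i$, then the untwisted triangle (1) exists.*

**Theorem B.** *For a positive triple, the following are equivalent.*

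1. *The triangle (1) exists for every skein triple, with the spaces $V_i$ of Theorem A.*
2. *For some finite-dimensional $V_i$, not all zero, an ungraded exact triangle (1) exists for every skein triple.*
3. *$d_0\le 2d_1d_2$, $\ d_1\le 2d_2d_0$ and $d_2\le 2d_0d_1$.*

*In statement 2, the dimensions of the $V_i$ are necessarily proportional to the $d_i$. For a triple that is not positive, the answer to the Question is no.*

So the answer is yes exactly for the positive triples satisfying these three inequalities. In Eftekhary's setting $d_2=1$, and the condition reads $\frac12\le d_0/d_1\le2$. Determinants $(4,1,1)$ give a negative example.

The untwisted maps in Theorem B are obtained from rank estimates. One can ask for more. A *local triangle* is a distinguished triangle in the Fukaya category of $\partial B\setminus(\mathbf p\cup\mathbf q)$ among sums of the three corresponding curves, with trivial local systems (§6). It induces (1) by holomorphic triangle maps over $\mathbb F$, as in [Ef]. Put

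$$Q=d_0^2+d_1^2+d_2^2-2d_0d_1d_2,\qquad g=\gcd(d_0,d_1,d_2).$$

**Theorem C.** *A positive triple with $Q>0$ has a local triangle if and only if $Q=2g^2$. In that case one can take $\dim V_i=d_i/g$.*

The solutions include $(d,d+1,1)$ and infinitely many others, such as $(2,3,11)$ and $(3,4,23)$. When $d_2=1$, a local triangle exists exactly when $|d_0-d_1|=1$. Thus determinants $(4,7,1)$ admit (1) but no local triangle. We do not classify local triangles with $Q\le0$, and Theorems A and B do not need such a classification.

We use the description of tangles by curves, as in [Zi], and the local-to-global strategy of [OS2, Na]. The main step replaces polygon counting by a genericity argument for quiver representations, modelled on Schofield [Sc]. See [GLS] for the general relation between generic modules over gentle algebras and curves.

## 2. Curves on the four-punctured sphere

Identify $S=\partial B\setminus(\mathbf p\cup\mathbf q)$ with the quotient of $\mathbb C\setminus\mathbb Z[i]$ by the maps $z\mapsto\pm z+2w$, $w\in\mathbb Z[i]$. Call $m+ni$ *even* or *odd* according to the parity of $m+n$. We arrange that even points map to $\mathbf p$ and odd points to $\mathbf q$.

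A primitive vector $v$ determines a simple closed curve $\gamma_v$, the image of the line $\det(v,z)=\frac12$. This curve bounds the disc separating the strands of a rational tangle. The strands join $\mathbf p$ to $\mathbf q$ exactly when $v$ is odd, and we consider only such $v$.

Lattice translations act on $S$ through a group of order four. This group preserves each $\gamma_v$ and contains an element reversing its orientation. Hence all the $\gamma_v$ are exact for an invariant Liouville form.

We work in the derived Fukaya category of $S$ [Se], over $k$ or $\mathbb F$, with finite-rank local systems. A local system on a curve is a module over $\mathcal O=k[s^{\pm1}]$. Write $\gamma(\xi)$ for $\gamma$ with rank-one monodromy $\xi$.

### Gradings

The horizontal line field gives a cohomological grading $\deg$. A grading of $\gamma_v$ is a *phase* $\varphi\in\mathbb R$, where the sign of $v$ is chosen so that $v=|v|e^{i\pi\varphi}$. The shift $[1]$ adds $1$ to the phase.

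For distinct slopes, the Floer complex $CF(\gamma_v,\gamma_{v'})$ has $2|\det(v,v')|$ generators and zero differential. We orient the identification of $S$ so that these generators have degree

$$\lceil\varphi-\varphi'\rceil. \tag{2}$$

A triple is *positive* if its curves $\gamma_i=\gamma_{v_i}$ admit phases with
$$\varphi_0<\varphi_1<\varphi_2<\varphi_0+1.$$
We always give a positive triple such phases. We put $\gamma_{i+3}=\gamma_i[1]$, so any three consecutive $\gamma_i$ form a positive triple.

For the Alexander grading, let $\wp$ be the Weierstrass function of the even lattice. It has double poles at even points and double zeros at odd points. The closed form
$$\omega=\pm\tfrac1{2\pi}\,d\arg\wp$$
descends to $S$, with periods $1$ and $-1$ around the two types of puncture. Odd translations negate $\omega$. By reflection symmetry, $\omega$ vanishes along horizontal, vertical and diagonal lattice lines.

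Let $a_\gamma$ be the primitive of $\omega|_\gamma$ with mean zero. Give $\theta\in\gamma\cap\gamma'$ the degree $A(\theta)=a_{\gamma'}(\theta)-a_\gamma(\theta)$. By Stokes' theorem, all operations preserve $A$. We write $t^a$ for a shift of this grading.

For the appropriate sign of $\omega$, Stokes' theorem also identifies $A$, up to a constant, with the Alexander grading of the Heegaard diagram $(\partial B,\gamma,\gamma',\mathbf p,\mathbf q)$. An odd translation negates both gradings. So they agree, and their distribution is symmetric about zero.

This diagram represents a two-bridge link $L$. Its graded Euler characteristic is $(1-t)\Delta_L(t)$ up to a unit [OS3]. All its generators have the same $\delta$-grading, by (4) below, and the coefficients of $\Delta_L$ alternate in sign [Cr, Mu]. Put $\lambda=t^{1/2}+t^{-1/2}$. It follows that, for $\{i,j,l\}=\{0,1,2\}$,

$$HF(\gamma_j,\gamma_l)\text{ has Alexander Poincaré polynomial }\lambda P_i. \tag{3}$$

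In particular $d_i=|\det(v_j,v_l)|$. We write $\chi(E,E')$ for the Alexander-graded Euler characteristic of $HF^*(E,E')$ with respect to $\deg$. The symbol $\succeq$ denotes coefficientwise inequality.

### Standard facts

We use the following facts from exact Lagrangian Floer theory [Se].

**(F1)** For local systems $E,E'$ on one graded curve, $HF^*(\gamma\otimes E,\gamma\otimes E')=\operatorname{Ext}^*_{\mathcal O}(E,E')$, compatibly with composition.

**(F2)** (Poincaré duality.) For closed curves with local systems $L,L'$ and any nonzero $\phi\in HF^0(L,L')$, there is $\psi\in HF^1(L',L)$ with $\psi\phi\ne0$.

**(F3)** (Dehn twists; [Se, §5 and §17].) The functor
$$T_\gamma L=\operatorname{Cone}\big(\mathrm{ev}\colon HF^*(\gamma,L)\otimes\gamma\to L\big)$$
is an autoequivalence fixing $\gamma$. For an exact curve $L$, the object $T_\gamma L$ is isomorphic to the Dehn twist of $L$ along $\gamma$.

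**Lemma 2.1.** *For a positive triple, $\gamma'=T_{\gamma_0}\gamma_1$ is one of our curves, with a phase $\varphi'\in(\varphi_0,\varphi_0+1)$. The number $d_0'=2d_1d_2-d_0$ has the same sign as $\varphi'-\varphi_2$.*

*If $d_0'>0$, then $(\gamma_0,\gamma_2,\gamma')$ is positive, with determinants $(d_0',d_2,d_1)$. If $d_0'\ge0$, then $\lambda P_1P_2\succeq P_0$.*

*Proof.* By (F3), $\gamma'$ is isomorphic to some $\gamma_v$. The isomorphism can be chosen homogeneous, because the non-invertible morphisms form a line in a two-dimensional graded space.

Since $T_{\gamma_0}$ fixes $\gamma_0$, there is a bigraded isomorphism $HF(\gamma_0,\gamma')\cong HF(\gamma_0,\gamma_1)$. This gives the range of $\varphi'$ and shows that there is no Alexander shift. The defining cone gives
$$\chi(\gamma_2,\gamma')=\chi(\gamma_2,\gamma_1)-\lambda P_2\,\chi(\gamma_2,\gamma_0)=\lambda(\lambda P_1P_2-P_0).$$
The left side is zero if $\varphi'=\varphi_2$. Otherwise, by (2) and (3), it is $\operatorname{sign}(\varphi'-\varphi_2)\lambda P$ for a nonzero $P\succeq0$. Cancelling $\lambda$ and evaluating at $t=1$ gives all the claims. ∎

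## 3. From curves to links

Fix the tangle outside $B$, its basepoints, and finitely many curves $\gamma$. Choose a Heegaard splitting in which $B$ is a boundary summand of the $\beta$-handlebody. This gives diagrams
$$(\Sigma,\boldsymbol\alpha,\boldsymbol\beta\cup\gamma,\mathbf w,\mathbf z),\qquad \Sigma=\partial B\,\#\,\Sigma',\qquad\boldsymbol\beta\subset\Sigma',$$
for all the fillings $K_\gamma$. Take the connected sum near $p_1$, so that the curves $\gamma$ lie in a disc $\mathbb D$ containing the other three punctures.

In multi-diagrams we use small Hamiltonian translates. The diagrams without $\boldsymbol\alpha$ are admissible because the curves are exact. We wind $\boldsymbol\alpha$ to make all the diagrams admissible.

Let $C_\gamma$ be the Floer complex over $\mathbb F[s^{\pm1}]$, with all basepoints blocked. A disc has weight $s^n$ if its boundary crosses a fixed point of $\gamma$ algebraically $n$ times. For a local system $E$ put
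$$\mathcal H(\gamma\otimes E)=H_*(C_\gamma\otimes_{\mathbb F[s^{\pm1}]}E).$$
Thus $\mathcal H(\gamma(1))=\widehat{HFK}(K_\gamma)\otimes k$. Define
$$\underline{HFK}(K_\gamma)=\mathcal H(\gamma(\xi))$$
for $\xi$ transcendental over $\mathbb F$. Its bigraded dimensions are those of $H_*(C_\gamma\otimes\mathbb F(s))$, so they do not depend on $\xi$.

**Lemma 3.1.** *If both strands in $B$ lie on one component of $K_\gamma$, then $\underline{HFK}(K_\gamma)\cong\widehat{HFK}(K_\gamma)\otimes k$.*

*Proof.* Since the ambient manifold is $S^3$, a periodic domain is a linear combination of components of $\Sigma\setminus\boldsymbol\alpha$ and of $\Sigma\setminus(\boldsymbol\beta\cup\gamma)$. If it avoids all basepoints, the coefficients of the latter components are constant along each link component. The two components adjacent to $\gamma$ therefore have equal coefficients, so $\gamma$ does not occur in the boundary.

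The weight of a disc thus depends only on its endpoints. Rescaling the generators removes all weights. ∎

Let $\Theta$ be the top generator for $\boldsymbol\beta$ and its translate. A morphism $\theta$ between curves acts on $\mathcal H$ by the triangle map with input $\theta\times\Theta$. The next proposition is the usual reduction to a local calculation; compare [OS2, §4] and [Na, Appendix B].

**Proposition 3.2.**

(a) *$\mathcal H$ respects composition. There are constants $c(\gamma)$, independent of the outer tangle, such that if $\mathcal H(\gamma\otimes E)$ is graded by $\deg=c(\gamma)-\delta$ and $A$, then each homogeneous morphism acts with its own bidegree.*

(b) *The class in $HF^1$ of a short exact sequence of local systems on $\gamma$ acts by the connecting homomorphism.*

(c) *For a positive triple, let $E_i$ be $\gamma_i$ with an Alexander-graded local system. Then $\mathcal H$ takes any distinguished triangle $E_0\to E_1\to E_2\to E_0[1]$ to an exact triangle.*

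*Proof.* Let $\mu_n$ denote the polygon operations. We first show that
$$\mu_n(\theta_1\times\Theta,\dots,\theta_n\times\Theta)=\mu_n(\theta_1,\dots,\theta_n)\times\Theta\qquad(n\le3).$$
Every component of the complement of $\mathbb D$ and of thin annuli around $\boldsymbol\beta$ contains a basepoint. A contributing polygon therefore splits into one polygon in $\mathbb D$ and one in each annulus, all with the same conformal source. This gives the formula for $n\le2$.

For $n=3$, the total index is $-1$, and the part in $\mathbb D$ has index at least $-1$. Each annular part has nonnegative index, with equality exactly when its output is the top generator. So the part in $\mathbb D$ is rigid, and every annular output is the top generator.

For a fixed generic conformal rectangle, each annular count is odd. Indeed, the count is independent of the rectangle because the annular differentials vanish. Degenerating the rectangle identifies it with the iterated product of three top generators, which is the top generator. This proves the formula.

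(a) Composition is respected by associativity and the case $n=2$.

After forgetting either $\mathbf z$ or $\mathbf w$, the systems $\boldsymbol\beta\cup\gamma$ differ by isotopies and handleslides. The top class then induces a grading-preserving isomorphism. By additivity of the Maslov index, $\theta$ therefore shifts $(M_{\mathbf w},M_{\mathbf z})$ by its own gradings in $(\partial B,\gamma,\gamma',\mathbf p,\mathbf q)$.

Each puncture has cone angle $\pi$. So a polygon class $\psi$ in $\partial B$, with inputs $\theta_j$ and output $\theta$, satisfies
$$\deg\theta-\sum_j\deg\theta_j=\mu(\psi)-n_{\mathbf p}(\psi)-n_{\mathbf q}(\psi)=\sum_j\delta(\theta_j)-\delta(\theta). \tag{4}$$
Any choice of corners is joined by a polygon class in the sphere. Hence $\deg\theta+\delta(\theta)$ depends only on the pair $(\gamma,\gamma')$, and is additive for triples of curves. It therefore equals $c(\gamma')-c(\gamma)$ for some function $c$. This proves (a).

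(b) Triangle maps are natural in the target local system, so they commute with connecting homomorphisms. The extension class is the image of the identity under the connecting homomorphism, and the identity acts as the identity.

(c) Let $\theta_i\colon E_i\to E_{i+1}$ be the morphisms, with $E_{i+3}=E_i[1]$. In a distinguished triangle, consecutive products vanish and each triple Massey product contains the identity [Se, Lemma 3.7]. Here the null-homotopies would lie in $CF^0(E_{i+1},E_i)$, which is zero by (2). So $\mu_2(\theta_i,\theta_{i+1})=0$, and $\mu_3(\theta_i,\theta_{i+1},\theta_{i+2})$ represents the identity. The same holds after multiplying by $\Theta$.

Let $f_i$ be the triangle maps and $H_i$ the rectangle maps. Associativity shows that $H_i$ is a null-homotopy of $f_{i+1}f_i$, and that $f_{i+2}H_i+H_{i+1}f_i$ is a quasi-isomorphism. These are the hypotheses of the triangle detection lemma [OS2, Lemma 4.2], which gives exactness. ∎

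## 4. A triangle for every triple

**Theorem 4.1.** *For every positive triple there is a distinguished triangle*
$$E_0\xrightarrow{\theta_0}E_1\xrightarrow{\theta_1}E_2\xrightarrow{\theta_2}E_0[1]$$
*with morphisms of Alexander degree zero, where*
$$E_i=\bigoplus_{j=1}^{d_i}t^{a_{ij}}\gamma_i(\xi_{ij}),\qquad \sum_jt^{a_{ij}}=P_i,$$
*and every $\xi_{ij}$ is transcendental over $\mathbb F$.*

*Proof.* We turn the curves into modules, compare their graded dimensions, and then construct a short exact sequence.

**Step 1: coordinates.** We may assume that $0<\varphi_0<\varphi_1<\varphi_2<\frac12$.

To see this, choose a primitive even vector $e$ in the open sector between $v_2$ and $-v_0$, and complete it to a basis $e,e'$. For large $n$, the odd vectors $e'+ne$ and $e'+(n+1)e$ form a basis lying in that sector. Call them $w_2,-w_1$ in counterclockwise order. Then $w_1,w_2$ is an oriented basis of odd vectors whose open positive cone contains every $v_i$. Changing to this basis preserves parity and cyclic order.

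**Step 2: modules.** Triangulate $S$ by the horizontal, vertical and slope $-1$ lattice segments. There are two edges of each kind, and four triangles. Put a stop in the right-angled corner of each triangle.

We use the following description of the partially wrapped Fukaya category ([Au, Theorem 1 and §3.2]; see also [GPS] for generation). If disjoint arcs cut a surface into discs with exactly one stop each, then the arcs generate the category. Their endomorphism algebra $\Lambda$ has a basis consisting of the identities and the boundary chords avoiding the stops. Its product is concatenation, and its other operations vanish.

It follows that the Yoneda functor $L\mapsto\bigoplus_e CF(e,L)$, summed over the six edges, is fully faithful into the derived category of $\Lambda$-modules. This remains true with local systems. Indeed, a rank-one system on $\gamma_v$ extends over $S$, and tensoring with the extension is an autoequivalence fixing the arcs. Higher-rank systems are iterated extensions of rank-one systems.

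Give the vertical, diagonal and horizontal edges the phases $-\frac12,-\frac14,0$, and use the zero primitive of $\omega$ on them. Then $\Lambda$ lies in cohomological degree zero. So does the Yoneda module of any curve with phase in $(0,\frac12)$, which is therefore an ordinary module.

A $\Lambda$-module consists of spaces $X_1,X_2$ for the horizontal edges, $D_+,D_-$ for the diagonal edges, and $Y_1,Y_2$ for the vertical edges. It has eight maps, forming one complex for each triangle:

$$\begin{aligned}
X_1\to D_+\to Y_1,&\qquad X_2\to D_+\to Y_2,\\
X_1\to D_-\to Y_2,&\qquad X_2\to D_-\to Y_1.
\end{aligned}\tag{5}$$

Each arrow turns through an angle $\pi/4$ about a puncture, always in the same direction. The two ends of a diagonal are punctures of the same type. So we can label the diagonals so that the four arrows at $D_\pm$ have Alexander degree $\pm\frac14$.

Let $N_i(\xi)$ be the module of $\gamma_i(\xi)$. Its basis consists of the intersections of $\gamma_i$ with the edges. Its arrows follow the segments of $\gamma_i$, with one segment weighted by $\xi$. In each triangle, every segment of positive slope joins the diagonal to one of the other two sides. Hence the four complexes (5) are short exact sequences. Call any module with this property *exact*.

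The quiver has no paths of length three. Consequently $\operatorname{Ext}^*(N,N')$ is computed by the standard complex

$$\bigoplus_{e}\operatorname{Hom}(N_e,N'_e)\to\bigoplus_{e\to f}\operatorname{Hom}(N_e,N'_f)\to\bigoplus_{X\to D\to Y\text{ in }(5)}\operatorname{Hom}(X,Y'). \tag{6}$$

The second map is surjective when $N'$ is exact. Let $\mathcal Z^1(N,N')$ denote its kernel in Alexander degree zero.

**Step 3: graded dimensions.** Put $\tau=t^{1/4}$. For an exact module, let $x_j,y_j,e_\pm$ be the Poincaré polynomials of $X_j,Y_j,D_\pm$. Then
$$e_+=\tau x_1+\tau^{-1}y_1=\tau x_2+\tau^{-1}y_2,\qquad e_-=\tau^{-1}x_1+\tau y_2=\tau^{-1}x_2+\tau y_1.$$
These equations force $x_1=x_2=:x$ and $y_1=y_2=:y$. So the pair $(x,y)$ determines all six graded dimensions.

Let a bar denote $t\mapsto t^{-1}$. For two exact modules, (6) gives
$$\begin{aligned}
\chi(N,N')&=2\bar xx'+2\bar yy'+\sum_\pm\Big(\bar e_\pm e'_\pm-2\tau^{\mp1}(\bar xe'_\pm+\bar e_\pm y')+2\tau^{\mp2}\bar xy'\Big)\\
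&=\lambda(\bar yx'-\bar xy').
\end{aligned}$$

Let $\mathbf n_i$ be the pair $(y,x)$ for $N_i(\xi)$. Its entries are bar-invariant, because an odd translation preserves the triangulation and negates $a_{\gamma_i}$. By (3),
$$P_0=\det(\mathbf n_1,\mathbf n_2),\qquad P_1=\det(\mathbf n_0,\mathbf n_2),\qquad P_2=\det(\mathbf n_0,\mathbf n_1).$$
The linear relation among three vectors in a plane now gives

$$P_0\mathbf n_0+P_2\mathbf n_2=P_1\mathbf n_1. \tag{7}$$

**Step 4: general exact modules.** Write $P_i=\sum_jt^{a_{ij}}$. For $\boldsymbol\xi\in(k^*)^{d_i}$, put
$$\mathbf N_i(\boldsymbol\xi)=\bigoplus_jt^{a_{ij}}N_i(\xi_j).$$
Let $Z_i$ be the variety of all exact graded module structures on its six underlying graded spaces. Let $G_i$ be the group of graded changes of basis.

Each arrow occurs in exactly one sequence in (5). Thus $Z_i$ is a product of four varieties of short exact sequences. Each factor is homogeneous under the graded automorphism group of its middle term. So $Z_i$ is smooth and irreducible. Its tangent space at $N$ is $\mathcal Z^1(N,N)$, and the differential of the $G_i$-action has image the coboundaries.

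We claim that the map

$$G_i\times(k^*)^{d_i}\to Z_i,\qquad(h,\boldsymbol\xi)\mapsto h\cdot\mathbf N_i(\boldsymbol\xi) \tag{8}$$

is dominant. Choose the $\xi_j$ distinct. By (F1), there are no extensions between different summands, and each summand has a one-dimensional $\operatorname{Ext}^1$ with itself. The derivative in $\xi_j$ spans this space, since it represents the nonsplit extension given by a Jordan block of size two. So the differential of (8) is surjective at this point, which proves the claim.

**Step 5: general extensions.** By (7), we can identify the spaces underlying $Z_1$ with the direct sums of those underlying $Z_0$ and $Z_2$. Let $W$ be the variety of block triangular module structures with submodule $N\in Z_0$ and quotient $N'\in Z_2$. An extension of exact modules is exact, so $W\subset Z_1$.

The projection $W\to Z_0\times Z_2$ has fibre $\mathcal Z^1(N',N)$. It is a vector bundle, because the second map of (6) is surjective. Hence $W$ is smooth and irreducible.

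We claim that the action map $G_1\times W\to Z_1$ is dominant. Consider a split module $N\oplus N'$ with $N=\mathbf N_0(\boldsymbol\xi)$ and $N'=\mathbf N_2(\boldsymbol\xi')$. The tangent space of $Z_1$ there is
$$\mathcal Z^1(N,N)\oplus\mathcal Z^1(N',N')\oplus\mathcal Z^1(N',N)\oplus\mathcal Z^1(N,N').$$
The first three summands form the tangent space of $W$. By (2) and full faithfulness, $\operatorname{Ext}^1(N,N')=0$. So the last summand consists of coboundaries, which come from the $G_1$-action. The differential is surjective, and the claim follows.

The irreducible variety $G_1\times W$ now maps dominantly to each of $Z_0,Z_1,Z_2$. Fix a nonzero $p\in\mathbb F[s]$. By Step 4 and Chevalley's theorem, the modules isomorphic to some $\mathbf N_i(\boldsymbol\xi)$ with all $p(\xi_j)\neq0$ contain a dense open subset of $Z_i$.

There are countably many pairs $(i,p)$, and $k$ is uncountable. So some point of $G_1\times W$ lies over all these open sets. It gives a short exact sequence
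$$0\to\mathbf N_0(\boldsymbol\xi_0)\to\mathbf N_1(\boldsymbol\xi_1)\to\mathbf N_2(\boldsymbol\xi_2)\to0.$$
By Krull–Schmidt, each module determines its monodromies up to order. They are therefore roots of no nonzero $p\in\mathbb F[s]$. Full faithfulness turns the sequence into the required distinguished triangle. ∎

**Proof of Theorem A.** Let $V_i$ have Alexander Poincaré polynomial $P_i$ and lie in $\delta$-grading $-c(\gamma_i)$. Then $\mathcal H(E_i)\cong\underline{HFK}(K_i)\otimes V_i$, and $\deg$ on the left corresponds to $-\delta$ on the right.

Apply Proposition 3.2 to Theorem 4.1. The three maps preserve $A$ and raise $\deg$ by $0,0,1$. So they have the stated $(M,A)$-degrees.

The last assertion follows from Lemma 3.1. We may replace $k$ by $\mathbb F$ there, because the existence of an exact triangle of bigraded vector spaces depends only on their bigraded dimensions. ∎

## 5. Removing the twisting: proof of Theorem B

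Statement 1 clearly implies statement 2.

### Statement 2 implies statement 3

Take the outer tangle to be rational, with curve $\gamma_v$, and use no further basepoints. Then $\widehat{HFK}(K_i)=HF(\gamma_v,\gamma_i)$. This has dimension $2|\det(v,v_i)|$ if $v\ne\pm v_i$, and dimension $2$ otherwise.

Let the direction of $v$ tend to that of $v_0$, with $|v|\to\infty$. The term of (1) involving $K_0$ has dimension $o(|v|)$. By exactness, the dimensions of the other two terms differ by $o(|v|)$. Hence $d_2\dim V_1=d_1\dim V_2$.

Permuting the indices gives $\dim V_i=md_i$ for a common $m>0$. Now take $v=v_0$. Exactness gives
$$2md_0\le 2d_2\cdot md_1+2d_1\cdot md_2.$$
Thus $d_0\le2d_1d_2$. The other two inequalities follow in the same way.

### Triples that are not positive

Choose phases $\varphi_0>\varphi_1>\varphi_2>\varphi_0-1$, and suppose that (1) always exists with the stated degrees. Grade it by $-\delta$, and absorb the constants $c(\gamma_i)$ into the $V_i$. Let $b_i(u)$ be the resulting Poincaré polynomial of $V_i$. For rational outer tangles, the grading on $HF(\gamma_v,\gamma_i)$ is then (2), up to a shift independent of $i$.

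Apply the preceding limit argument in each degree, with the phase of $v$ tending to $\varphi_2$, $\varphi_0$ and $\varphi_1$ in turn. This gives
$$d_1b_0=d_0b_1,\qquad d_2b_1=d_1b_2,\qquad u^2d_0b_2=d_2b_0.$$
In the last equation, one factor of $u$ comes from (2) and the other from the degree of the third map. These equations force all the $b_i$ to vanish, a contradiction.

### Statement 3 implies statement 1

Fix a skein triple and the triangle of Theorem 4.1. Extend the indices to $\mathbb Z$ by $E_{i+3}=E_i[1]$ and $P_{i+3}=P_i$. Poincaré polynomials now record $u^{\deg}t^A$.

The ring $\mathbb F[s^{\pm1}]$ is a principal ideal domain. So $C_{\gamma_i}$ is a direct sum of homogeneous complexes of two kinds: a single generator, or two generators with $\partial e=p(s)e'$ and $p\ne0$.

Let $f_i$ be the Poincaré polynomial of the single generators. Let $n_i$ be that of the generators $e$ for which $p(1)=0$. The twisted and untwisted homologies then have Poincaré polynomials

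$$f_i\qquad\text{and}\qquad f_i+(1+u)n_i. \tag{9}$$

Let $\rho_i$ be the Poincaré polynomial of the image of $\mathcal H(\theta_i)$. By exactness,

$$P_if_i=\rho_{i-1}+\rho_i. \tag{10}$$

The next estimate says that the extra untwisted homology at one vertex forces the opposite map to have large rank.

**Lemma 5.1.** *For every $i$, we have $\rho_{i+1}\succeq\lambda P_{i+1}P_{i+2}\,n_i$.*

*Proof.* By rotating the triangle, assume $i=0$. Choose $m\geq1$ at least as large as the order of vanishing at $1$ of every $p$ in the decomposition of $C_{\gamma_0}$. Put $\mathcal O_m=\mathcal O/(s-1)^m$ and $L=\gamma_0\otimes\mathcal O_m$.

By (F1), $HF^0(L,L)=\mathcal O_m$, and $HF^1(L,L)$ is free of rank one over it. A generator is the class $\varepsilon$ of
$$0\to\mathcal O_m\to\mathcal O_{2m}\to\mathcal O_m\to0.$$
By Proposition 3.2(b), $\mathcal H(\varepsilon)$ is the connecting homomorphism.

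Consider a summand $\partial e=pe'$ in which $p$ vanishes at $1$ to order $r\ge1$. The connecting homomorphism sends the cycle $(s-1)^{m-r}e$ to a unit multiple of $e'$, which is nonzero in homology. So the graded rank of $\mathcal H(\varepsilon)$, measured in its source, is at least $n_0$.

No monodromy of $E_0$ equals $1$, so $HF^*(L,E_0)=0$. Composition with $\theta_1$ is therefore an isomorphism $HF^0(L,E_1)\to HF^0(L,E_2)$. Consider the $\mathcal O_m$-bilinear pairing
$$HF^0(L,E_1)\times HF^1(E_2,L)\to HF^1(L,L)=\mathcal O_m\varepsilon,\qquad(\phi,\psi)\mapsto\psi\theta_1\phi.$$
The Floer differentials vanish, so both modules on the left are free of rank $2d_1d_2$. By (F2), the induced map from the first to the $\mathcal O_m$-dual of the second is injective. It is then bijective by a dimension count.

Choose homogeneous dual bases $\phi_j,\psi_j$. Thus $\psi_l\theta_1\phi_j$ equals $\varepsilon$ if $j=l$ and is zero otherwise. By (3), $\sum_jt^{A(\phi_j)}=\lambda P_2P_1$. The composite
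$$\bigoplus_jt^{A(\phi_j)}\mathcal H(L)\xrightarrow{(\phi_j)}\mathcal H(E_1)\xrightarrow{\theta_1}\mathcal H(E_2)\xrightarrow{(\psi_j)}\bigoplus_jt^{A(\phi_j)}\mathcal H(L)$$
is diagonal with entries $\mathcal H(\varepsilon)$. Its graded rank is at least $\lambda P_1P_2n_0$. The first two maps have degree zero, so the same bound holds for $\rho_1$. ∎

Now assume statement 3, and put $\nu_i=P_in_i$. Lemma 2.1 gives $\lambda P_{i+1}P_{i+2}\succeq P_i$ for every $i$. By Lemma 5.1, $\rho_{i+1}\succeq\nu_i$. Hence the polynomials
$$\rho_i'=\rho_i-\nu_{i-1}+\nu_i+\nu_{i-2}$$
have nonnegative coefficients. They also satisfy $\rho'_{i+3}=u^{-1}\rho_i'$. Using (10) and $\nu_{i-3}=u\nu_i$, we find
$$\rho'_{i-1}+\rho'_i=P_if_i+\nu_i+\nu_{i-3}=P_i\big(f_i+(1+u)n_i\big).$$
By (9), this is the Poincaré polynomial of $\widehat{HFK}(K_i)\otimes V_i$.

Choose $\mathbb F$-vector spaces $I_i$ with Poincaré polynomials $\rho_i'$ and with $I_{i+3}=I_i[1]$. Identify $\widehat{HFK}(K_i)\otimes V_i$ with $I_{i-1}\oplus I_i$. Projection onto $I_i$, followed by inclusion into the next term, defines the exact triangle (1) with the required degrees. This completes the proof of Theorem B. ∎

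## 6. Local triangles: proof of Theorem C

We now work over $\mathbb F$. A *local triangle* for a positive triple is a distinguished triangle

$$\gamma_0\otimes V_0\to\gamma_1\otimes V_1\to\gamma_2\otimes V_2\to\gamma_0[1]\otimes V_0 \tag{11}$$

with morphisms of degree zero. Here the $V_i$ are finite-dimensional bigraded spaces, not all zero, with trivial monodromy.

By (2), the morphisms preserve the cohomological degrees of the $V_i$. A direct summand of a distinguished triangle is distinguished, so we may assume that all $V_i$ lie in cohomological degree zero. Proposition 3.2 then gives (1) for every skein triple, after shifting the $V_i$ as in the proof of Theorem A. Applying $\chi(\gamma_i,-)$ to (11) shows that $\dim V_i=md_i$ for a common $m>0$.

**Lemma 6.1.** *If a local triangle exists, then $d_0'=2d_1d_2-d_0\ge0$. If $d_0'>0$, then $(\gamma_0,\gamma_1,\gamma_2)$ has a local triangle with a given $m$ if and only if $(\gamma_0,\gamma_2,T_{\gamma_0}\gamma_1)$ does.*

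*Proof.* The first morphism of (11) is $\mathrm{ev}\circ(1\otimes\iota)$ for a linear map
$$\iota\colon V_0\to U=HF^0(\gamma_0,\gamma_1)\otimes V_1.$$
Apply $HF^*(\gamma_0,-)$ to (11). Since $HF^{-1}(\gamma_0,\gamma_2)=0$, the map $\iota$ is injective. This gives $d_0\le2d_1d_2$.

The octahedral axiom for $\mathrm{ev}\circ(1\otimes\iota)$ gives a distinguished triangle
$$\gamma_0\otimes(U/V_0)\to\gamma_2\otimes V_2\to T_{\gamma_0}\gamma_1\otimes V_1\to\gamma_0[1]\otimes(U/V_0).$$
If $d_0'>0$, Lemma 2.1 shows that this is a local triangle for the new triple, with the same $m$.

For the converse, apply the same construction to the new triple. It produces a local triangle for $(\gamma_0,T_{\gamma_0}\gamma_1,T_{\gamma_0}\gamma_2)$. Now apply $T_{\gamma_0}^{-1}$. ∎

We prove Theorem C by Markov's descent, inducting on $d_0+d_1+d_2$. Rotate the triple so that $a=d_0$ is the largest determinant, and call the other two $b\ge c$.

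First we show that $Q>0$ forces $a>bc$. Suppose instead that $b\le a\le bc$. As a function of $a$, the quantity $Q$ is nonincreasing on this interval. So
$$Q\le2b^2+c^2-2b^2c,$$
which is negative if $c\ge2$.

If $c=1$, then $a=b$. The relation $d_0v_0+d_2v_2=d_1v_1$ among primitive vectors shows that a common divisor of two determinants divides the third. Hence $a=b=c=1$. But two of the three odd vectors $v_i$ are congruent modulo $2$, so one determinant is even. This contradiction proves $a>bc$.

Thus $d_0'=2bc-a<a$. There are three cases.

- **$d_0'<0$.** There is no local triangle, by Lemma 6.1. Also $Q=a(a-2bc)+b^2+c^2>2g^2$.
- **$d_0'=0$.** By Lemma 2.1, $\gamma_2\cong T_{\gamma_0}\gamma_1$. So $b=c=g$, $a=2g^2$ and $Q=2g^2$. The cone in (F3) is a local triangle with dimensions $(2g,1,1)$, that is, with $m=1/g$.
- **$d_0'>0$.** The triple $(\gamma_0,\gamma_2,T_{\gamma_0}\gamma_1)$ has determinants $(d_0',d_2,d_1)$. It has the same $Q$ and $g$, and a smaller sum of determinants. The result follows from Lemma 6.1 and induction.

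This proves Theorem C. ∎
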